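# Integrable motion and near-perfect mixing by a pair of rotlets in a circular domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work concerns two equal micro-rotors, modeled as rotlets, that move freely in a two dimensional Stokes flow inside a circular no-slip wall. Their motion has been regarded as non integrable, and the evidence that they mix the fluid has been numerical. We find two elementary integrals of motion, which give the exact phase portraits and show that almost every motion is periodic in a rotating frame. We then prove that suitable leapfrogging motions produce a horseshoe that comes arbitrarily close to every point of the domain. Finally, for any division of the domain into boxes of equal area, an open set of initial positions brings all the box-to-box transition probabilities as close to uniform as desired. The normalized locational entropy therefore has supremum one. No noise or steering is used.

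## I. Introduction

Fluids at low Reynolds number mix slowly unless the flow stretches and folds material lines. Aref's blinking vortex [1] showed that a simple time dependent flow can do this, and Meleshko and Aref [2] gave a viscous version with two fixed rotlets inside a no-slip circle. In both models the time dependence is imposed from outside. Spinning magnetic particles offer an alternative [3], since they move one another through the fluid [4].

Tallapragada and Sudarsanam [5] studied the basic model of this kind, two equal rotlets moving freely in a disk. They showed that the wall destroys the usual Hamiltonian structure and the angular impulse, and they described the motion as non integrable. Using simulations, they organized it by approximate phase portraits and measured mixing with a locational entropy. Their main finding was that the chaotic region is very large for some initial positions. Guo, Man and Zhu [6] later found numerically that confined pairs of rotating cylinders move periodically in a rotating frame, and compared these states with the rotlet model. Delmotte [7] described leapfrogging of rollers above a plane wall. On the rigorous side, Shi [8] proved exponential mixing by two regularized vortices on a torus when the vortices are driven by Brownian motions.

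In the present paper we treat the deterministic model of [5] analytically. Theorem 1 shows that the pair is integrable, like two point vortices in a disk [9]. Theorem 2 proves that chaotic advection can reach the whole domain. Theorem 3 shows that the locational entropy can be brought arbitrarily close to its value for perfect mixing, at every fixed resolution.

The proofs of Theorems 2 and 3 write the tracer map as a long shear composed with a scattering map. The scattering map is in the spirit of [10], and the horseshoe is an instance of the anti-integrable limit [11]. Replacing a long shear by a random phase goes back to Chirikov [12]. Its justification by pushing forward curves follows the method used for standard maps in [13, 14]. The new ingredients are the integrals, the evaluation of the scattering, and the resulting absence of barriers in the bulk of the fluid.

## II. Dynamics of rotlets

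We take the unit disk in the complex plane and rotlets of unit strength. A rotlet at $w$ has the stream function [15, 2]

$$\psi(z;w)=\ln\frac{|z-w|^2}{|1-\bar wz|^2}+\frac{(1-|z|^2)(1-|zw|^2)}{|1-\bar wz|^2}. \tag{1}$$

It induces the velocity $\dot z=-2iV(z;w)$, where

$$V=\partial_{\bar z}\psi=\frac1{\bar z-\bar w}+\frac{w}{1-w\bar z}+\frac{(1-|z|^2)w}{(1-w\bar z)^2}-z\,\frac{1-|zw|^2}{|1-\bar wz|^2}. \tag{2}$$

Each rotlet is advected by the other one and by its own image system. At $z=w$ the last three terms of (2) add up to $w$. With $V_{jk}=V(z_j;z_k)$ the equations of motion are therefore

$$\dot z_1=-2i(z_1+V_{12}),\qquad \dot z_2=-2i(z_2+V_{21}). \tag{3}$$

We use the rotation invariant quantities

$$u_j=1-|z_j|^2,\quad \sigma=u_1+u_2,\quad q=u_1u_2,\quad \eta=\tfrac12(u_1-u_2),\quad Y=\operatorname{Im}(z_1\bar z_2),$$

$$A=|z_1-z_2|^2,\quad \beta=1-z_1\bar z_2,\quad B=|\beta|^2=A+q,\quad v=B/q.$$

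Note that $\operatorname{Re}\beta=(\sigma+A)/2$. The variable $\eta$ is the asymmetry used in [5].

**Theorem 1.** *The quantities*

$$K=\frac{A}{q^2},\qquad L=\frac{1+K\sigma}{v}+\ln v \tag{4}$$

*are conserved by (3). Every motion is a rigid rotation, or tends to rigid rotations as $t\to\pm\infty$, or is periodic in a rotating frame. For each $K$ the first two cases occur for at most three values of $L$. In particular, almost every motion is periodic in a rotating frame.*

*Proof.* Let $\theta=\arg z_1-\arg z_2$. We have $\psi(z_1;z_2)=\ln(A/B)+u_1(\sigma-q)/B$ and $\partial_\theta A=\partial_\theta B=2Y$. Since $\dot u_1=-2\partial_\theta\psi(z_1;z_2)$, and similarly for $u_2$,

$$\dot u_1=-\frac{4Yu_1^2}{AB^2}\big[u_2^2-(1-u_2)A\big],\qquad \dot u_2=\frac{4Yu_2^2}{AB^2}\big[u_1^2-(1-u_1)A\big].$$

Next, $\dot A$ is four times the imaginary part of

$$(\bar z_1-\bar z_2)(V_{12}-V_{21})=2\eta\Big(\frac1\beta-\frac1{\bar\beta}\Big)+q\Big(\frac1{\beta^2}+\frac1{\bar\beta^2}\Big)-\frac{A(\sigma-q)}B .$$

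With $\lambda=8\eta Y/(AB^2)$ these relations give

$$\dot q=\lambda qB,\qquad \dot A=2\lambda AB,\qquad \dot\sigma=\lambda A(\sigma-q).$$

The first two show that $\dot K=0$. Since $v=1+Kq$,

$$\dot L=\frac{K\dot\sigma}{v}-\frac{K(\sigma-q)}{v^2}\dot v=\lambda K(\sigma-q)\Big(\frac Av-\frac{KqB}{v^2}\Big)=0 .$$

Now fix $K$ and $L$. Then $q=(v-1)/K$, $A=Kq^2$, $B=qv$ and $\sigma=(vL-v\ln v-1)/K$ are functions of $v$. So are

$$\eta^2=f_-(v):=\frac{\sigma^2}4-q,\qquad Y^2=f_+(v):=B-\frac{(\sigma+A)^2}4 .$$

The configuration modulo rotation is determined by $(v,\eta,Y)$, and it obeys

$$\dot v=\frac{8\eta Y}{qB},\qquad \dot\eta=\frac{4f_-'Y}{qB},\qquad \dot Y=\frac{4f_+'\eta}{qB}. \tag{5}$$

The functions $f_-$ and $f_+$ are positive multiples of $L-\ell_-(v)$ and $\ell_+(v)-L$, where

$$\ell_-=\frac{1+2\sqrt{K(v-1)}}{v}+\ln v,\qquad \ell_+=2-v+\ln v+2\sqrt{K(1-1/v)} .$$

The motion is thus confined to $\ell_-(v)\le L\le\ell_+(v)$.

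The inequality $\ell_-\le\ell_+$ is equivalent to $\sqrt B+\sqrt q\le2$, that is, to $v\le v_0$ for a unique $v_0$. At $v_0$ the configuration is diametric: $z_2=-z_1$ and $|z_1|^2=s_0$, with $K=4s_0/(1-s_0)^4$. Also $\ell_\pm\to1$ as $v\to1$, while $L>1/v+\ln v\ge1$. Hence $v$ stays in a compact interval, and the rotlets never reach each other or the wall.

By (5), $v$ moves monotonically between the ends of this interval. It turns back at an end where exactly one of $f_\pm$ vanishes and the zero is simple. Any other end is an equilibrium of (5), and then $L$ equals $\ell_+(v_0)$ or a critical value of $\ell_+$ or $\ell_-$.

The function $\ell_+$ is strictly concave. Writing $q=u^2$, the derivative $\ell_-'$ has the sign of $1-Ku^2(1-u)$, with $0<u\le1-s_0$. If $s_0<1/3$ then $K<27/4$ and this is positive. If $s_0\ge1/3$ then $u\le2/3$ and it has exactly one zero. There are thus at most three exceptional values of $L$. They form a null set of initial conditions, because $\partial L/\partial\sigma>0$ at fixed $K$ and $v$. ∎

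The proof also gives the phase portraits. At $v_0$, the derivative $\ell_+'$ has the sign of $1-6s_0-3s_0^2$, and $\ell_-'$ has the sign of $1-3s_0$. The level sets of $L$ on a surface of constant $K$ therefore form one of three patterns.

1. For $s_0<2/\sqrt3-1$, all orbits are closed and surround the diametric state.
2. For $2/\sqrt3-1<s_0<1/3$, the diametric state is a saddle. Its figure-eight separatrix encloses two asymmetric collinear centers.
3. For $s_0>1/3$, the diametric state is a center again. Two saddles appear at the maximum of $\ell_-$, with $|z_1|^2=|z_2|^2=s\in(1/3,1)$ and $K=1/[s(1-s)^2]$.

These are exact versions of the pseudo phase portraits of [5]. The thresholds reported there are different numbers, obtained numerically in terms of a quantity that is not conserved.

The motions used for mixing belong to the third pattern, with $\varepsilon=1-s$ small. The saddles have $v=v_s=1+1/s$ and $L=L_s=\ell_-(v_s)$. On one separatrix, $v$ falls from $v_s$ to a simple zero of $f_+$ at $t=0$ and then returns, while the rotlets exchange places. For $L$ slightly below $L_s$ this exchange repeats, and the pair leapfrogs along the wall. From now on the rotlets are unlabeled and $T$ is the time between exchanges. As $L\uparrow L_s$, $T\to\infty$.

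We work in the frame $\zeta=e^{-i\alpha}z$, where $\alpha=\arg(z_1+z_2)$. The rotlets are then at $c\pm d$, with

$$c=(1-\sigma/2-A/4)^{1/2},\qquad d=(-\eta+iY)/(2c).$$

The identity $(\bar z_1+\bar z_2)z_2=2-u_2-\bar\beta$ and (3) give

$$\dot\alpha=-2+\frac{2(\sigma-q)}B-\frac1{c^2}\operatorname{Re}\Big[-1+\frac{2-\sigma}{\beta}+\frac{\sigma-q}{\beta^2}\Big]. \tag{6}$$

Write $m=\{c\pm d\}$ for the shape. Let $m_0$ be the saddle, $m_\infty(t)$ the separatrix, and $m_T(t)$ the leapfrogging motion with the same $K$ and with $Y(0)=0$. Throughout, $b$ and $C$ denote positive constants. Because the saddle is nondegenerate,

$$|m_T(t)-m_0|\le Ce^{-b|t|},\qquad |m_T(t)-m_\infty(t)|\le Ce^{-bT}\qquad(|t|\le T/2). \tag{7}$$

For the second bound, note that $L_s-L$ is exponentially small in $T$. Gronwall's inequality covers $|t|$ up to a small multiple of $T$, and the first bound covers the rest.

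On the separatrix, (5) is analytic in $\varepsilon$ in the variables $(v,\eta/\varepsilon,Y/\varepsilon)$ and the time $t/\varepsilon^2$. To leading order $\sigma=\varepsilon v$, $q=\varepsilon^2(v-1)$ and $B=\varepsilon^2v(v-1)$. With $R=v(3v-4)$, equations (5) and (6) become

$$|\eta|=\tfrac\varepsilon2(2-v),\qquad |Y|=\tfrac\varepsilon2\sqrt R,\qquad |\dot v|=\frac{2(2-v)\sqrt R}{\varepsilon^2v(v-1)^2},\qquad \dot\alpha=\frac{2\sigma Y^2}{B^2}=\frac{3v-4}{2\varepsilon(v-1)^2},$$

for $4/3\le v\le2$. The limiting saddle $v=2$ is nondegenerate. Its rotation rate is $\dot\alpha_0=1/\varepsilon+O(1)$, and uniformly in small $\varepsilon$,

$$|m_\infty(t)-m_0|\le C\varepsilon E(t),\qquad |\dot\alpha-\dot\alpha_0|\le C\varepsilon^{-1}E(t),\qquad E(t)=e^{-b|t|/\varepsilon^2}. \tag{8}$$

During one exchange the pair gains, relative to uniform rotation, the angle

$$\Theta=\int_{-\infty}^\infty(\dot\alpha-\dot\alpha_0)\,dt=\frac\varepsilon2\int_{4/3}^2\frac{v(2v-3)}{\sqrt R}\,dv+O(\varepsilon^2)=\frac\varepsilon3\Big(1-\frac{\ln(2+\sqrt3)}{\sqrt3}\Big)+O(\varepsilon^2). \tag{9}$$

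The integral is evaluated using $3v(2v-3)/\sqrt R=[(v-1)\sqrt R\,]'-2/\sqrt R$. Since $\ln(2+\sqrt3)<\sqrt3$, the angle $\Theta$ is positive. This phase shift drives the mixing.

## III. Mixing of the fluid by a leapfrogging pair

In the rotating frame a tracer has the stream function

$$H=\Psi+\tfrac12\dot\alpha|\zeta|^2,\qquad \Psi=\psi(\zeta;c+d)+\psi(\zeta;c-d).$$

Let $\Phi_{t_0}^t$ be its flow map. The distance from a tracer to a rotlet changes at a rate bounded by a multiple of that distance. Hence $\Phi_{t_0}^t$ is an area preserving homeomorphism of the disk that carries the rotlets with it and is analytic elsewhere. For a leapfrogging motion $H$ has period $T$, so $\Phi_0^T$ is a Poincaré map.

**Theorem 2.** *For every $\delta>0$ there is a value of $K$ with the following property. For all sufficiently large $T$, the map $\Phi_0^T$ has a topologically mixing hyperbolic horseshoe that comes within $\delta$ of every point of the disk. Its topological entropy is at least $\ln T-C$, with $C$ independent of $T$. The same holds for all sufficiently close initial positions of the rotlets.*

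To measure mixing as in [5], divide the disk into $n\ge2$ measurable boxes $D_1,\dots,D_n$ of equal area, fixed in the laboratory frame. Let $p_{ij}$ be the fraction of the fluid initially in $D_i$ that lies in $D_j$ at time $t$. The locational entropy, normalized so that perfect mixing gives one, is

$$\overline S=-\frac1{n\ln n}\sum_{i,j}p_{ij}\ln p_{ij}.$$

**Theorem 3.** *For any such boxes and any $\delta>0$, there are a nonempty open set of initial positions of the rotlets and a time $t$ at which $|p_{ij}-1/n|<\delta$ for all $i,j$. Consequently $\sup\overline S=1$.*

### A. Scattering of streamlines

Let $H_0=\Psi_0+\frac12\dot\alpha_0|\zeta|^2$ be the steady stream function of the saddle $m_0$, and $U^t$ its flow. Here $d$ is imaginary, so $H_0(\bar\zeta)=H_0(\zeta)$. Since $H_0$ is analytic, its closed streamlines fill a set of full area. This set consists of finitely many maximal open annuli, which we call cells.

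In each cell we use coordinates $(a,\vartheta)$. The label $a$ is the area enclosed by the streamline, and $\vartheta$ is an angle modulo one, so that

$$U^t(a,\vartheta)=(a,\vartheta+t\Omega(a)).$$

Every cell has a boundary component that contains a stagnation point and is not a single point. Otherwise all streamlines in the disk would be nested, which is impossible with two rotlets. The period diverges at that boundary. Hence the analytic function $\Omega$ is not constant, and the zeros of $\Omega'$ are isolated.

For the separatrix motion, define on the union of the cells

$$W_\pm=\lim_{t\to\pm\infty}\Phi_t^0\circ U^t,\qquad \Sigma=W_+^{-1}\circ W_- .$$

The scattering map $\Sigma$ takes the state of a tracer before the exchange to its state afterwards. For the periodic motion $m_T$, define $G_T$ by

$$\Phi_{-T/2}^{T/2}=U^{T/2}\circ G_T\circ U^{T/2}. \tag{10}$$

**Lemma 1.** *The maps $W_\pm$ are smooth area preserving embeddings with images of full area, and the functions $a_\pm=a\circ W_\pm^{-1}$ are analytic. The map $\Sigma$ is defined on an open set of full area and satisfies $\Sigma^{-1}(\zeta)=\overline{\Sigma(\bar\zeta)}$. On compact subsets of its domain, $G_T-\Sigma=O(e^{-bT})$ in $C^1$.*

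*Proof.* The variable $U^{-t}\zeta(t)$ moves only under the pullback by $U^t$ of the perturbing velocity. On a compact union of closed streamlines, the derivatives of $U^t$ grow polynomially, whereas the perturbation decays exponentially. The limits $W_\pm$ therefore exist with all derivatives. By (7), the corresponding maps $\Phi_{\pm T/2}^0\circ U^{\pm T/2}$ for $m_T$ differ from $W_\pm$ by $O(e^{-bT})$. This gives the estimate for $G_T$.

The maps $W_\pm$ are injective and preserve area, so their images have full area. The symmetry of $\Sigma$ follows from $H(\bar\zeta,-t)=H(\zeta,t)$.

For analyticity, note that on the stable branch of the saddle the shape is an analytic function of $\chi=e^{-\kappa t}$, where $\kappa$ is the saddle exponent. The system for $(a,\vartheta,\chi)$ is analytic and autonomous. Its return map to $\vartheta=0$ is

$$(a,\chi)\mapsto\big(a+O(\chi),\ \chi\,[e^{-\kappa/|\Omega(a)|}+O(\chi)]\big).$$

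The iterates converge uniformly on a complex neighborhood of each point $(a,0)$. Hence the limiting label $a_+$ is analytic. The same holds for $a_-$ by symmetry. ∎

Call $\Sigma$ *transversal* at a point if $\partial_\vartheta(a\circ\Sigma)\ne0$ there. The next lemma shows that no streamline in the bulk is a barrier. Let $\mathcal A$ be the union of the streamlines that meet the annulus $\delta\le|\zeta|\le1-\delta$.

**Lemma 2.** *Fix $\delta>0$ and take $\varepsilon$ small. Then $\mathcal A$ lies in one cell, and $W_\pm=\mathrm{id}+O(\varepsilon)$ on it. There is $\rho>0$ such that, for each streamline $a$ in $\mathcal A$ and each $a'$ with $|a'-a|\le\rho$, the image of $a$ under $\Sigma$ crosses the streamline $a'$ transversally.*

*Proof.* On a slightly larger annulus, with all derivatives,

$$\Psi_0=\Psi_*+O(\varepsilon),\qquad \Psi_*=2\psi(\zeta;1)=\frac{2(1-|\zeta|^2)^2}{|1-\zeta|^2}.$$

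Since $\dot\alpha_0\sim1/\varepsilon$, the streamlines there are $O(\varepsilon)$-close to circles in $C^1$, and $H_0$ increases strictly with $a$.

By (8) the perturbing velocity is $O(E/\varepsilon)$, whose time integral is $O(\varepsilon)$. The derivatives of $U^t$ are $O(e^{C|t|/\varepsilon})$, which $E(t)$ absorbs. Thus $W_\pm=\mathrm{id}+O(\varepsilon)$. Moreover, the trajectory $\zeta(t)=\Phi_0^tW_-\zeta$ differs from $\zeta$ by $O\big((\varepsilon+|t|/\varepsilon)e^{C|t|/\varepsilon}\big)$. Both estimates hold in $C^1$ with respect to $\zeta$.

Write $\zeta=re^{i\phi}$. The term $\frac12(\dot\alpha-\dot\alpha_0)|\zeta|^2$ in $H-H_0$ generates a rigid rotation. The other term is $\Psi-\Psi_0=O(\varepsilon E)$, while $\nabla H_0=O(1/\varepsilon)$. Along the trajectory, therefore,

$$\frac{dH_0}{dt}=-(\dot\alpha-\dot\alpha_0)\,\partial_\phi\Psi_0+O(E).$$

Integration gives, in $C^1$,

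$$H_0\circ\Sigma-H_0=-\Theta\,\partial_\phi\Psi_*+O(\varepsilon^2)=\Theta\,\frac{4r(1-r^2)^2\sin\phi}{|1-\zeta|^4}+O(\varepsilon^2).$$

By (9) the first term has exact order $\varepsilon$. On every circle it has a simple zero at $\phi=\pi$. The claim follows by compactness. ∎

### B. Chaotic advection

*Proof of Theorem 2.* Fix $\delta$ and $\varepsilon$ as in Lemma 2. By (10), $\Phi_0^T$ is conjugate to $U^T\circ G_T$ through $\Phi_{-T/2}^0\circ U^{-T/2}$. This conjugacy tends to $W_-$, so it is close to the identity on $\mathcal A$.

Choose a finite $\delta$-dense set of points $\zeta$ in $\mathcal A$ at which $\Sigma$ is transversal. Require that $a(\zeta)$ and $a(\Sigma\zeta)$ be labels in $\mathcal A$ with $\Omega'\ne0$. Such points are plentiful, by Lemma 2 and analyticity. Add further labels with $\Omega'\ne0$ until consecutive labels differ by less than $\rho$. For each ordered pair of equal or consecutive labels, add a point supplied by Lemma 2 that is scattered transversally from the first to the second.

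Draw an arrow $\zeta\to\zeta'$ when $a(\Sigma\zeta)=a(\zeta')$. The resulting graph is strongly connected and has a loop. Surround the points by disjoint small coordinate rectangles, much thinner in $a$ than in $\vartheta$.

For large $T$, Lemma 1 shows that $G_T$ takes any nearly horizontal arc crossing the rectangle of $\zeta$ to an arc transversal to the streamlines. This arc spans the $a$-range of every rectangle with $\zeta\to\zeta'$. The shear $U^T$ then winds it across each such rectangle at least $bT$ times.

In the coordinates $(\vartheta,a)$,

$$D(U^T\circ G_T)=\begin{pmatrix}1&T\Omega'\\0&1\end{pmatrix}\begin{pmatrix}g_{11}&g_{12}\\g_{21}&g_{22}\end{pmatrix},$$

with bounded $g_{kl}$, and with $\Omega'$ and $g_{21}$ bounded away from zero. A sufficiently narrow horizontal cone is mapped strictly into itself and expanded by a factor of order $T$. The inverse does the same to the complementary cone.

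These are the Conley–Moser conditions [16]. They give a hyperbolic set conjugate to the shift on our graph, with each arrow repeated at least $bT$ times. This shift is mixing and has entropy at least $\ln(bT)$. The set meets every rectangle, so after renaming $\delta$ it is $\delta$-dense in the disk.

Nearby initial positions give leapfrogging motions whose Poincaré maps are $C^1$-close on the rectangles, and the horseshoe persists. ∎

### C. Streamlines near the rotlets

Theorem 3 also requires some control of the small cells near the rotlets. If $\Sigma$ mapped one cell onto another with the opposite shear, two successive shears could cancel and undo earlier mixing. The following lemma is used to exclude this.

**Lemma 3.** *For small $\varepsilon$, $H_0$ has no local extremum off the real axis.*

*Proof.* On $|\zeta|\le1/2$ the function $H_0$ is strictly convex, so by symmetry its critical point there is real. Equation (2) gives $|V(z;w)|\le6/|z-w|$. Since $\dot\alpha_0\sim1/\varepsilon$, all other critical points are within $O(\varepsilon)$ of $\zeta=1$.

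Put $\zeta=1-\frac\varepsilon2(y+i\xi)$. Up to a constant, $H_0$ converges smoothly, away from the rotlets $(\xi,y)=(\pm1,1)$, to

$$h=\sum_{j=1}^2\Big[\ln\frac{A_j}{B_j}+\frac{4y(y+1)}{B_j}\Big]-\frac y2 .$$

Here $\xi_1=\xi-1$, $\xi_2=\xi+1$, $A_j=\xi_j^2+(y-1)^2$ and $B_j=A_j+4y$. Differentiation gives

$$h_\xi=8y^2\,[k(\xi_1)+k(\xi_2)],\qquad k(\xi_j)=\frac{\xi_j(4-A_j)}{A_jB_j^2},$$

$$h_y=\sum_j8y\Big[\frac{y-1}{A_jB_j}+\frac{\xi_j^2}{B_j^2}\Big]-\frac12,\qquad \Delta h=8\sum_j\frac{\xi_j^2-(y+1)^2}{B_j^2}.$$

Critical points of $H_0$ cannot accumulate at the rotlets, or at the wall, where $h_y=-1/2$. If off-axis critical points approached the axis, symmetry would force $h_{\xi\xi}=0$ at the limit. It therefore suffices to show that $h_{\xi\xi}<0$ for $\xi=0$, and that every critical point of $h$ with $\xi>0$ is a nondegenerate saddle.

*The axis.* At $\xi=0$, $h_{\xi\xi}$ has the sign of $(4-A_1)(1-2/A_1-4/B_1)-2$. For $A_1\le4$ the product is at most $6-A_1-8/A_1<1$. For $A_1>4$ we have $B_1>14$, and the product is negative. Hence $h_{\xi\xi}<0$.

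*The strip $0<\xi\le1$.* We show that $h_\xi<0$, using $A_2=A_1+4\xi$.

- If $A_1\le4\le A_2$, both terms of $h_\xi$ are nonpositive and they do not both vanish.
- If $A_2<4$, then $(4-A_1)/(4-A_2)\ge(4-\xi_1^2)/(4-\xi_2^2)$ and $A_2/A_1>1+\xi$. Thus $|k(\xi_1)|/k(\xi_2)>(3-\xi)(1+\xi)/(3+\xi)>1$.
- If $A_1>4$, then $(y+1)^2>12$. Both factors of $|k|=(1-4/A_j)\cdot|\xi_j|/B_j^2$ then increase from $|\xi_1|$ to $\xi_2\le2$, so the negative term $k(\xi_2)$ dominates.

For $\xi>1$ we have $A_2>4$, so $h_\xi=0$ requires $A_1<4$. Then $0<\xi_1<2$, $y<3$ and $A_2<16$. Two cases remain.

*The case $y\ge1$.* First, $(y-1)A_j\le B_j$. This is clear for $y\le2$. For $y>2$ it follows from $A_1<A_2<4(2+\xi_1)$ and $(y-2)(1+\xi_1)\le A_1/2<2$. Consequently

$$h_y\ge\frac{8yA_1}{B_1^2}+\frac{8yA_2}{B_2^2}-\frac12=\frac{8yA_1}{B_1^2}-\frac{(A_2-4y)^2}{2B_2^2}.$$

Now $|A_2-4y|=|A_1+4(\xi_1-y+1)|<6\sqrt{A_1}$. Also $\sqrt y\,B_2/B_1>\sqrt y\,(y+2)/(y+1)\ge3/2$. Hence $h_y>0$, and there is no critical point.

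*The case $y<1$.* Each summand of $h_y$ is less than $8yA_j/B_j^2\le1/2$. At a critical point the first summand is therefore positive, which gives $\xi_1^2>1-y$. Hence $\xi_1^2>A_1/2$, and trivially $\xi_1^2>A_1-1$. The equation $h_\xi=0$ gives

$$\frac{\xi_1(4-A_1)}{A_1}=\xi_2\Big(1-\frac4{A_2}\Big)\frac{B_1^2}{B_2^2}<\frac34\,\xi_2\Big(\frac{\xi_1^2+4}{\xi_2^2+4}\Big)^2 .$$

The last ratio is at most $1/2$, and at most $2/5$ when $\xi_1\ge1$. If $A_1\le2$, the left side is at least $1$ and the right side is below $3/4$. If $2<A_1\le3$, the left side is at least $\sqrt2/3>0.47$ and the right side is at most $3(2+\sqrt3)/25<0.45$. Both are impossible, so $A_1>3$ and $\xi_1>\sqrt2$.

The logarithmic derivative of $k$ is

$$\frac{k'}k(\xi_j)=\frac1{\xi_j}-2\xi_j\Big[\frac1{4-A_j}+\frac1{A_j}+\frac2{B_j}\Big].$$

At $\xi_1$ it is below $1/\xi_1-2\xi_1<-2$. At $\xi_2$ it is above $-4/\xi_2>-2$. Since $k(\xi_1)=-k(\xi_2)>0$, we obtain $h_{\xi\xi}<0$.

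Finally, the first summand of $\Delta h/8$ is at least $-\max(2y^2-1,0)/(3+4y)^2\ge-1/49$. Because $11<\xi_2^2<16$, the second is at least $(\xi_2^2-4)/(\xi_2^2+4)^2\ge3/100$. Thus $\Delta h>0$, so $h_{\xi\xi}<0<h_{yy}$ and the point is a nondegenerate saddle. ∎

Call a closed streamline $\Gamma$ *coherent* if $\Sigma\Gamma$ is again a streamline. Two analytic closed curves that share an arc coincide. By Lemma 1, $\Sigma$ is therefore transversal at almost every point of an incoherent streamline at which it is defined.

If $\Gamma$ is coherent, then $\Gamma$ and $\Sigma\Gamma$ enclose the same area and the same number of rotlets. Since $a_+-a_-$ is analytic, the labels of the coherent streamlines from one given cell to another are either discrete or fill the whole common range of labels. Apart from a closed null set, each cell thus splits into finitely many coherent and incoherent intervals.

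Coherent streamlines are of two kinds.

- **$\Gamma$ misses the real axis.** By Lemma 3 it encloses exactly one rotlet, and so does $\Sigma\Gamma$. Such streamlines are nested within each half disk, so $\Sigma\Gamma$ is $\Gamma$ or its mirror image. In either case it has the same frequency $\Omega(a)$.
- **$\Gamma$ meets the real axis.** Then it is symmetric and encloses both rotlets or neither. The same holds for $\Sigma\Gamma$, and the symmetry in Lemma 1 gives $\Sigma^2\Gamma=\Gamma$.

The union $\mathcal Z$ of the streamlines of the second kind is invariant under $\Sigma$. By Lemma 2 it is disjoint from $\mathcal A$.

### D. Locational entropy

For a bounded function $f$ that is constant on streamlines, put

$$Pf(a)=\int_0^1f(\Sigma(a,\vartheta))\,d\vartheta .$$

This defines a Markov chain on the streamlines, in which the phase is chosen at random before each scattering. It preserves the measure $da$. We now show that the deterministic flow follows this chain as $T\to\infty$.

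Let $g$ be continuous on the closed disk and let $\bar g$ be its average over streamlines. For times $\tau_0,\dots,\tau_k\in[T/2,CT]$, set

$$g_k=g\circ U^{\tau_0}\circ G_T\circ U^{\tau_1}\circ\cdots\circ G_T\circ U^{\tau_k}.$$

**Lemma 4.** *Fix $k$, $C$ and a compact interval $\mathcal I$ of streamlines in one cell, disjoint from $\mathcal Z$. As $T\to\infty$,*

$$\int_{\mathcal I'}\big[g_k(a,\gamma(a))-P^k\bar g(a)\big]\,da\to0 .$$

*The convergence is uniform over the $\tau_i$, over subintervals $\mathcal I'\subset\mathcal I$, and over $C^1$ functions $\gamma$ with a fixed bound on $|\gamma'|$.*

*Proof.* The integrands are bounded, so we may discard a set of arbitrarily small length. We may therefore assume that $\Omega'\ne0$ on $\mathcal I$, and that its streamlines are all coherent or all incoherent.

The image of the arc $\vartheta=\gamma(a)$ under $U^{\tau_k}$ consists of turns whose height and slope $da/d\vartheta$ are $O(1/T)$. On each turn, $da$ is a constant multiple of $(1+o(1))\,d\vartheta$. This proves the case $k=0$. We continue by induction on $k$.

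Suppose that the streamlines are incoherent. Then $\Sigma$ is defined and transversal on an open subset of full area of the annulus over $\mathcal I$. Cover all but a small area by finitely many non-overlapping closed coordinate rectangles in this subset, with images that avoid the closure of $\mathcal Z$. By the case $k=0$, the part of the sheared arc outside the rectangles has small measure.

Consider one passage through a rectangle, at height $a$ and over an interval $J$ of $\vartheta$. Its image under $G_T$ is $C^1$-close to $\Sigma(\{a\}\times J)$. By transversality it is a graph of bounded slope over the new label $a'$. On this graph the measure $d\vartheta$ has density $1/|\partial_\vartheta a'|+o(1)$, and the limiting densities are equicontinuous. Applying the induction hypothesis on short subintervals, the integral of $g_{k-1}\circ G_T$ over the passage equals

$$\int_J(P^{k-1}\bar g)(\Sigma(a,\vartheta))\,d\vartheta+o(1),$$

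uniformly over passages. This integral is continuous in $a$, since the density of $a'$ varies continuously in $L^1$. Summing over the turns gives a Riemann sum. Summing over the rectangles and letting the discarded area tend to zero proves the claim.

Suppose instead that the streamlines are coherent. They lie outside $\mathcal Z$, so $\Sigma$ preserves both $a$ and $\Omega(a)$. Being area preserving, it acts as a shift of $\vartheta$ that depends only on $a$, and so it commutes with $U^t$. By the exponential estimate in Lemma 1, the map $\tilde G=U^{-\tau_k}\circ G_T\circ U^{\tau_k}$ still tends to $\Sigma$ in $C^1$. Since

$$U^{\tau_{k-1}}\circ G_T\circ U^{\tau_k}=U^{\tau_{k-1}+\tau_k}\circ\tilde G,$$

the induction hypothesis, with a larger $C$, applies to the image of the arc under $\tilde G$. ∎

*Proof of Theorem 3.* Take $\delta_1$ much smaller than $\delta/n$. Choose $\varepsilon$ so that Lemma 3 holds and Lemma 2 holds with $\delta_1$. The complement of $\mathcal A$ then has area $O(\delta_1)$.

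For $a$ in $\mathcal A$, the function $\vartheta\mapsto a\circ\Sigma(a,\vartheta)$ is uniformly Lipschitz, and its range contains $[a-\rho,a+\rho]$. The transition law from $a$ therefore dominates a fixed multiple of $da'$ on that interval. For every sufficiently large number of steps, the law from any streamline of $\mathcal A$ dominates a positive multiple of $da'$ on all of $\mathcal A$.

Let $\mathcal E\supset\mathcal A$ be the set of streamlines from which the chain reaches $\mathcal A$ with positive probability. Its complement is absorbing. Since $da$ is finite and invariant, $\mathcal E$ is also absorbing up to a null set. On $\mathcal E$ the chain is aperiodic and irreducible with respect to $da$ restricted to $\mathcal A$.

An irreducible aperiodic chain with a stationary probability measure converges to that measure in total variation from almost every starting point [17, Theorem 4]. Writing $\mu$ for area, we can therefore fix $N$ such that

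$$\int_{\mathcal A}\Big|P^N\bar g-\frac1{\mu(\mathcal E)}\int_{\mathcal E}g\,d\mu\Big|\,d\mu<\delta_1\qquad\text{for all measurable }g\text{ with }0\le g\le1 . \tag{11}$$

Start the motion $m_T$ at time $-T/2$, with $\alpha=0$, and let it run for $N$ periods. By (10), the tracer map $F_T$ in the rotating frame has the form in Lemma 4, with $k=N$. Apply the lemma to arcs of constant $\vartheta$ and integrate over $\vartheta$. After approximating by coordinate rectangles, this gives

$$\int_{D_i\cap\mathcal A}g\circ F_T\,d\mu\ \longrightarrow\ \int_{D_i\cap\mathcal A}P^N\bar g\,d\mu\qquad(T\to\infty). \tag{12}$$

Since $F_T$ preserves area, (12) extends to all integrable $g$ and is uniform on compact subsets of $L^1$. We take $g$ to be the indicator of $D_j$ as seen in the rotating frame at the final time. All rotations of this indicator form such a compact set.

For large $T$, (11) and (12) then yield

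$$\frac\pi n\,p_{ij}\ \ge\ \frac1\pi\Big(\frac\pi n-O(\delta_1)\Big)^2-2\delta_1 .$$

Thus $p_{ij}\ge1/n-O(n\delta_1)$ for all $i,j$. Because $\sum_jp_{ij}=1$, it follows that $|p_{ij}-1/n|=O(n^2\delta_1)$, which is less than $\delta$ once $\delta_1$ is small enough.

At the fixed time $t=NT$, almost every tracer position depends continuously on the initial positions of the rotlets. The flow preserves area, so the $p_{ij}$ are continuous as well. The strict inequalities therefore hold on an open set of initial positions. Letting $\delta\to0$ gives $\sup\overline S=1$. ∎

## IV. Conclusion

Two equal rotlets in a circular domain form an integrable system. The no-slip wall removes the angular impulse, but the integrals (4) take its place and determine the phase portraits exactly. For almost every initial condition the fluid is stirred periodically in a rotating frame, so Poincaré maps are available.

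This regular motion can stir essentially the whole domain. Each exchange of a pair leapfrogging near the wall shifts the phase of the flow by the angle (9), which moves every bulk streamline across its neighbors. The long interval between exchanges then acts as a random phase. The result is a horseshoe that is as dense as desired, and mixing that is as close to perfect as desired at any prescribed resolution, with only the initial positions being chosen.

The resolution is fixed before the initial positions are chosen. We obtain no mixing rate, and we do not claim that a single motion is mixing in the infinite time limit. The statement in [5] that chaotic advection occurs for almost all initial positions also remains unproved.
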